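\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\uRHom}{R\mathcal{H}\mathit{om}}
\newcommand{\uExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\pr}{pr}

\newtheorem{lemmas}{Lemma}[subsection]
\newtheorem{propositions}[lemmas]{Proposition}
\newtheorem{theorems}[lemmas]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{Flops and double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

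\begin{abstract}
Van den Bergh, extending results of Bridgeland and Chen, showed that
Gorenstein varieties related by a flop are derived equivalent if the
flopping contraction has fibers of dimension $\le 1$ and its base has
canonical hypersurface singularities of multiplicity $\le 2$. We give a
short proof of this theorem, including the statement on perverse coherent
sheaves. Locally the base is a double cover of a smooth variety. Factoring
the quadratic equation of the cover puts the flop functor in an exact
triangle, from which its invertibility can be read off. No tilting bundles
or moduli spaces are needed, and the proof works in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$, for the moment of characteristic
zero, and consider a flop of $k$-varieties
\begin{equation}\label{eq:flop}
\vcenter{\xymatrix{
Y\ar[dr]_{f} & & Y^+\ar[dl]^{f^+}\\
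& X &
}}
\end{equation}
For smooth $Y$ and $Y^+$, a conjecture of Bondal and Orlov \cite{BO}
predicts an equivalence $D^b(\coh(Y))\cong D^b(\coh(Y^+))$. Bridgeland
\cite{Br} settled the case of threefolds by realizing $Y^+$ as a moduli
space of objects in a category ${}^{-1}\Per(Y/X)$ of perverse coherent
sheaves. Chen \cite{Chen} extended this to terminal Gorenstein threefolds.
Van den Bergh \cite[Theorem C]{VdB} then treated Gorenstein varieties of
any dimension, assuming that the fibers of $f$ have dimension $\le 1$ and
that $X$ has canonical hypersurface singularities of multiplicity $\le 2$.
The purpose of this paper is to give a simpler proof of Van den Bergh's
theorem, which is contained in Theorem \ref{thm:B} below.

The proof in \cite{VdB} has three parts. One constructs tilting bundles on
$Y$ and $Y^+$, one classifies their summands over the complete local rings
of $X$ in the manner of Artin and Verdier \cite{AV}, and one matches the
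two resulting lists of Cohen--Macaulay modules. Kawamata's survey
\cite{Kawamata} regards tilting as the easiest of the general approaches
to the conjecture. Bodzenta and Bondal \cite{BB} showed that Van den
Bergh's equivalence is inverse to the \emph{flop functor}
\begin{equation}\label{eq:Phi}
\Phi=Rq_\ast\, Lq^{+\ast},\qquad\text{where}\quad
Y\xleftarrow{\ q\ }W=Y\times_XY^+\xrightarrow{\ q^+\ }Y^+ .
\end{equation}
In dimension three this functor appears in \cite{BO,Chen}. The argument in
\cite{BB} again uses the tilting bundles.

We will work with $\Phi$ directly. As in \cite{VdB}, the geometric input
is Koll\'ar's description of the flop \cite{Kollar}. \'Etale locally $X$
is a double cover of a smooth affine variety $S$, with covering involution
$\sigma$, and one may take $Y^+=Y$ and $f^+=\sigma f$. Thus $f$ and $f^+$
induce the same map $g:Y\to S$, and $W$ is contained in $Y\times_SY$.

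\begin{example}
For the Atiyah flop, $X=\Spec k[u,v,x,y]/(uv-xy)$. This is a double cover
of $S=\Spec k[u+v,x,y]$, and $\sigma$ exchanges $u$ and $v$. The scheme
$Y\times_SY$ has two components. One is the diagonal $\Delta\cong Y$. The
other is $W$, the blowup of the vertex of $X$.
\end{example}

In general a dimension count shows that $Y\times_SY$ is locally a complete
intersection in $Y\times Y$. This leads to the following result
(Proposition \ref{prop:triangle}).

\begin{introtheorem}\label{thm:A}
In the local situation just described there is an exact sequence
$0\to\Oscr_\Delta\to\Oscr_{Y\times_SY}\to\Oscr_W\to0$, and hence a
functorial exact triangle
\[
E\to Lg^\ast Rg_\ast E\to\Phi E\to E[1].
\]
\end{introtheorem}

Because $S$ is smooth and affine, $Lg^\ast Rg_\ast E$ is built from
finitely many copies of $\Oscr_Y$ whenever $E\in D^b(\coh(Y))$. So $\Phi$
differs from the shift functor only by copies of $\Oscr_Y$. It also fixes
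$\Oscr_Y$. These two facts and Grothendieck duality imply that $\Phi$ is
invertible (\S\ref{sec:local}). The triangle shows moreover that $\Phi$
shifts the objects killed by $Rf_\ast$ by one, which accounts for the
change of perversity. Since $\Phi$ is defined globally, there is nothing to
glue. We arrive at our main result (Theorem \ref{thm:main}).

\begin{introtheorem}\label{thm:B}
Let $k$ be algebraically closed of any characteristic, let $X$ and $Y$ be
normal Gorenstein $k$-varieties of dimension $n\ge3$, and let $f:Y\to X$ be
projective and birational. Suppose that every fiber of $f$ has dimension
$\le1$, that $f$ contracts no divisor, and that $X$ has hypersurface
singularities of multiplicity $\le2$. If $Y^+$ is the flop of $Y$, then
$\Phi$ is an equivalence $D^b(\coh(Y^+))\to D^b(\coh(Y))$ which takes
${}^0\Per(Y^+/X)$ onto ${}^{-1}\Per(Y/X)$.
\end{introtheorem}

This is \cite[Theorem C]{VdB} without the hypotheses that $k$ has
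characteristic zero, that the varieties are quasi-projective and that the
singularities are canonical. On the other hand, our proof yields neither
the moduli interpretation of \cite{Br} nor the non-commutative algebra of
\cite{VdB}, both of which are of independent interest.

We close the introduction with the origins of the ideas used here. The
triangle in Theorem \ref{thm:A} has the shape of an inverse spherical twist
\cite{ST,Rouquier,AL}. For a \emph{finite} double cover it is well known
that pullback is spherical and that the twist is essentially the covering
involution \cite[\S1.2]{Addington}. When $g$ is a partial
Grothendieck--Springer map of degree two, as in the example, the exact
sequence of Theorem \ref{thm:A} is familiar from the work of Riche and
Bezrukavnikov on braid group actions \cite{Riche,BR}. A counterpart for
modules, obtained by restricting and then extending scalars along the
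double cover, occurs in the proof of \cite[Proposition 4.1.2]{VdB}. In
\cite{BB} a different triangle, coming from an embedding of $X$ as a
divisor in a smooth variety, relates the flop functor to Van den Bergh's
functor. Finally, the test for full faithfulness in \S\ref{sec:local} is a
variant of Ploog's argument for spherical twists \cite{Ploog},
\cite[\S1.5]{Addington}. What seems to be new is that Theorem \ref{thm:A}
holds for all the flops considered in \cite{VdB}, and that it suffices for
Theorem \ref{thm:B}. No result from the papers cited in this paragraph is
used in the proofs.

\section{Notations and conventions}
From now on $k$ is algebraically closed of arbitrary characteristic.
Schemes are separated and of finite type over $k$, and varieties are
integral schemes. We write $D(V)$ for the unbounded derived category of
$\Oscr_V$-modules with quasi-coherent cohomology, and we identify
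$D^b(\coh(V))$ with the full subcategory of complexes with bounded coherent
cohomology. A \emph{thick} subcategory is a full triangulated subcategory
closed under isomorphisms and direct summands.

We use the following standard facts about a morphism $h:U\to V$.
\begin{enumerate}
\item[(D1)] $Lh^\ast$ is left adjoint to $Rh_\ast:D(U)\to D(V)$, and
$Rh_\ast(F\Lotimes Lh^\ast E)\cong Rh_\ast F\Lotimes E$
\cite[Proposition 3.9.4]{Lipman}. We write $Rh_\ast\Oscr_U=\Oscr_V$ if the
natural map $\Oscr_V\to Rh_\ast\Oscr_U$ is invertible. In that case the
unit $\mathrm{id}\to Rh_\ast Lh^\ast$ is invertible, so $Lh^\ast$ is fully
faithful.
\item[(D2)] $Rh_\ast$ commutes with base change along any $V'\to V$ which
is Tor-inde\-pen\-dent of $h$, for instance a flat one
\cite[Theorem 3.10.3]{Lipman}.
\item[(D3)] If $h$ is proper, then $Rh_\ast:D(U)\to D(V)$ has a right
adjoint $h^!$. On complexes with bounded below cohomology, $h^!$ commutes
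with flat base change \cite[Theorem 4.1.1, Corollary 4.4.3]{Lipman}.
\item[(D4)] If $h$ is a proper map between Gorenstein varieties of the same
dimension, then $h^!\Oscr_V\cong\omega_U\otimes h^\ast\omega_V^{-1}$ and
$Rh_\ast h^!\Oscr_V\cong\uRHom(Rh_\ast\Oscr_U,\Oscr_V)$
\cite[VII.3]{RD}.
\end{enumerate}
In (D2) and (D3), ``commutes'' means that the canonical base change map is
invertible.

\section{Small morphisms with one-dimensional fibers}
For the rest of the paper $f:Y\to X$ satisfies the hypotheses of Theorem
\ref{thm:B}. This section contains two preliminary lemmas, both essentially
known.

\subsection{Generalities}\label{sec:gen}
Let $B\subset X$ be the image of the exceptional locus of $f$. By Zariski's
main theorem, $f$ is an isomorphism over $X\setminus B$ and its fibers over
$B$ are connected curves. The exceptional locus $f^{-1}(B)$ has dimension
$\le n-2$, so
\begin{equation}\label{eq:dimB}
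\dim B\le n-3 .
\end{equation}

\begin{lemmas}\label{lem:crepant}
We have $f^!\Oscr_X\cong\Oscr_Y$ and $Rf_\ast\Oscr_Y=\Oscr_X$.
\end{lemmas}
\begin{proof}
By (D4), $f^!\Oscr_X$ is a line bundle on the normal variety $Y$. It is
trivial outside $f^{-1}(B)$, which has codimension $\ge2$, so it is
trivial. By (D4) again, $Rf_\ast\Oscr_Y$ is isomorphic to its own dual.

Put $Q=R^1f_\ast\Oscr_Y$. As $X$ is normal and the fibers have dimension
$\le 1$, there is a triangle
$\Oscr_X\to Rf_\ast\Oscr_Y\to Q[-1]\to\Oscr_X[1]$. Dualizing it and taking
$H^1$ gives a surjection $\uExt^2(Q,\Oscr_X)\to Q$. Its source is zero,
since $X$ is Cohen--Macaulay and $Q$ is supported in codimension $\ge3$ by
\eqref{eq:dimB}.
\end{proof}

\subsection{Perverse coherent sheaves}
We recall the definition given in \cite[\S3.1]{VdB}, following \cite{Br}.
Put
\[
\Cscr=\{C\in\coh(Y)\mid Rf_\ast C=0\}.
\]
For $p=-1,0$, the category ${}^p\Per(Y/X)$ consists of those
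$E\in D^b(\coh(Y))$ with cohomology only in degrees $-1,0$ such that
$f_\ast H^{-1}(E)=0$, $R^1f_\ast H^0(E)=0$ and
\[
\Hom(H^0(E),\Cscr)=0\ \text{ if }p=-1,\qquad
\Hom(\Cscr,H^{-1}(E))=0\ \text{ if }p=0 .
\]
We need a description which does not mention the cohomology sheaves of $E$.
It amounts to Bridgeland's original definition by gluing of t-structures.

\begin{lemmas}\label{lem:per}
An object $E\in D^b(\coh(Y))$ lies in ${}^p\Per(Y/X)$ if and only if
\begin{enumerate}
\item $Rf_\ast E$ is concentrated in degree zero,
\item $\Hom(E,\Cscr[i])=0$ for $i<-p$, and
\item $\Hom(\Cscr[i],E)=0$ for $i>-p$.
\end{enumerate}
\end{lemmas}
\begin{proof}
Since the fibers have dimension $\le1$, there are exact sequences
\[
0\to R^1f_\ast H^{j-1}(E)\to H^j(Rf_\ast E)\to f_\ast H^j(E)\to0 .
\]
So (1) says that $f_\ast H^j(E)=0$ for $j\ne0$ and $R^1f_\ast H^j(E)=0$ for
$j\ne-1$. If $E$ has cohomology only in degrees $-1,0$, then the vanishing
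in (2) is automatic for $i<0$ and that in (3) for $i>1$, and what remains
of (1)--(3) is the definition.

Now let $E\neq0$ be any object satisfying (1)--(3). By (1),
$H^j(E)\in\Cscr$ for $j\ne-1,0$. If the highest cohomology of $E$ were in
degree $j>0$, the non-zero map $E\to H^j(E)[-j]$ would contradict (2). If
the lowest were in degree $j<-1$, the non-zero map $H^j(E)[-j]\to E$ would
contradict (3).
\end{proof}

The definition and the lemma apply to any proper map with fibers of
dimension $\le1$.

\section{Flops}
\subsection{Double covers}\label{sec:cover}
Let $D$ be the Weil divisor on $X$ corresponding to an $f$-ample Cartier
divisor on $Y$. Since $f$ contracts no divisor,
$Y=\Proj_X\bigoplus_{m\ge0}\Oscr_X(mD)$. The flop is
\[
Y^+=\Proj_X\bigoplus_{m\ge0}\Oscr_X(-mD)
\]
(see \cite[\S2]{Kollar}, \cite[\S4.4]{VdB}). Its formation commutes with
\'etale base change.

We say that we are in the \emph{local case} if the following conditions
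hold.
\begin{enumerate}
\item[(L1)] $X=\Spec R$, and $R$ is free with basis $1,u$ over a subalgebra
$P$ such that $S=\Spec P$ is smooth. We write $u^2=au+b$ with $a,b\in P$.
We denote by $\pi:X\to S$ the projection and by $\sigma$ the involution
$u\mapsto a-u$ of $X$ over $S$.
\item[(L2)] $Y^+$ is identified with $Y$ in such a way that $f^+=\sigma f$.
\end{enumerate}
The next lemma is Koll\'ar's construction \cite[\S2]{Kollar}, carried out
in the \'etale topology.

\begin{lemmas}\label{lem:cover}
Every closed point $x\in X$ has an \'etale neighborhood $X'\to X$ such that
the base change of \eqref{eq:flop} to $X'$ is in the local case.
\end{lemmas}
\begin{proof}
There are $t_1,\dots,t_n\in\Oscr_{X,x}$ such that
$\Oscr_{X,x}/(t_1,\dots,t_n)$ has length two. If $x$ is smooth, square one
member of a regular system of parameters. Otherwise choose generators
$t_0,\dots,t_n$ of the maximal ideal, so that
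$\widehat\Oscr_{X,x}=k[[t_0,\dots,t_n]]/(F)$ with $F$ of order two, and
make a linear change of coordinates so that $t_0^2$ occurs in $F$.

The map $(t_1,\dots,t_n)$ from a neighborhood $U$ of $x$ to $\mathbb A^n$
is quasi-finite at $x$. By \'etale localization of quasi-finite maps
\cite[Tag 02LK]{Stacks}, there are an \'etale neighborhood $(S,s)$ of
$0\in\mathbb A^n$ and an open $X'\subset U\times_{\mathbb A^n}S$ such that
$\pi:X'\to S$ is finite and $(x,s)$ is the only point over $s$. Since $X'$
is Cohen--Macaulay and $S$ is smooth, both of pure dimension $n$, the map
$\pi$ is flat. Its degree near $s$ is two. Shrinking $S$ to a connected
affine neighborhood of $s$, we obtain (L1). The scheme $X'$ is normal, and
it is connected because each connected component meets $\pi^{-1}(s)$. So
$X'$ is a variety and the base change of $f$ inherits our hypotheses.

On $X'$ we have $D+\sigma^\ast D=\pi^\ast\pi_\ast D$. Indeed, over the
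local ring of a prime divisor of $S$ the divisor $D$ is given by a rational
function $r$, and $r\sigma(r)$ is the norm of $r$. As $S$ is smooth, we may
shrink it so that $\pi_\ast D$ is principal. Then
$\bigoplus_m\Oscr_{X'}(-mD)\cong\sigma^\ast\bigoplus_m\Oscr_{X'}(mD)$ as
graded algebras, which gives (L2).
\end{proof}

In particular the algebra defining $Y^+$ is of finite type, and $f^+$ is
projective with fibers of dimension $\le1$.

We define $W$, $q$, $q^+$ and $\Phi:D(Y^+)\to D(Y)$ by \eqref{eq:Phi}, the
fiber product being the usual scheme-theoretic one. By (D1) and (D3),
$\Phi$ has the right adjoint
\[
\Psi=Rq^+_\ast\, q^! .
\]
We denote the unit by $\eta:\mathrm{id}\to\Psi\Phi$ and the counit by
$\epsilon:\Phi\Psi\to\mathrm{id}$.

\subsection{An exact triangle}
Assume that we are in the local case. Put $g=\pi f=\pi f^+$ and
$Z=Y\times_SY$. Let $\pr_1,\pr_2:Z\to Y$ be the projections, let
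$\Delta\subset Z$ be the diagonal, and put $u_i=\pr_i^\ast f^\ast u$. The
subscheme $W\subset Z$ is the locus where $f\pr_1=\sigma f\pr_2$. So it is
the zero scheme of the single function
\[
w=u_1+u_2-a ,
\]
and $q,q^+$ are the restrictions of $\pr_1,\pr_2$.

\begin{lemmas}\label{lem:Z}
The map $g$ is Tor-independent of itself, and no associated point of $Z$
lies over $\pi(B)$.
\end{lemmas}
\begin{proof}
Over $S\setminus\pi(B)$ the map $Z\to S$ is finite. Over $\pi(B)$ its
fibers have dimension $\le2$, so by \eqref{eq:dimB} the preimage of
$\pi(B)$ has dimension $\le n-1$. Thus $\dim Z\le n$.

Now $Z$ is the preimage of the diagonal of $S$ under
$g\times g:Y\times Y\to S\times S$, and this diagonal is locally cut out by
a regular sequence of length $n$. Since $Y\times Y$ is Cohen--Macaulay of
dimension $2n$ and $\dim Z\le n$, the pullback of the sequence is regular
at every point of $Z$. The Koszul complex of the pullback computes the
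sheaves $\mathcal{T}or_i^{\Oscr_S}(\Oscr_Y,\Oscr_Y)$, so these vanish for
$i>0$. Furthermore $Z$ is Cohen--Macaulay of pure dimension $n$, so a
closed subset of dimension $\le n-1$ contains no associated point.
\end{proof}

\begin{propositions}\label{prop:triangle}
Multiplication by $w$ induces an exact sequence
\begin{equation}\label{eq:ses}
0\to\Oscr_\Delta\xrightarrow{\ w\ }\Oscr_Z\to\Oscr_W\to0 .
\end{equation}
For $E\in D(Y)$ there is an exact triangle, natural in $E$,
\begin{equation}\label{eq:triangle}
E\to Lg^\ast Rg_\ast E\to\Phi E\xrightarrow{\ \gamma_E\ }E[1].
\end{equation}
Moreover $Rq_\ast\Oscr_W=\Oscr_Y$ and $Rq^+_\ast\Oscr_W=\Oscr_{Y^+}$.
\end{propositions}
\begin{proof}
For \eqref{eq:ses} we must show that a local section $c$ of $\Oscr_Z$
satisfies $cw=0$ if and only if $c|_\Delta=0$. Both conditions may be
tested over $S\setminus\pi(B)$, the first by Lemma \ref{lem:Z} and the
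second because $\Delta\cong Y$ is integral. There $Z$ coincides with the
spectrum of
\[
R\otimes_PR=R[u_2]/(u_2^2-au_2-b)=R[u_2]/\bigl((u_2-u_1)\,w\bigr).
\]
In this ring the annihilator of $w$ is $(u_2-u_1)$, which is the ideal of
the diagonal.

To obtain \eqref{eq:triangle}, apply
$R\pr_{1\ast}(-\Lotimes L\pr_2^\ast E)$ to \eqref{eq:ses}. The outer terms
become $E$ and $\Phi E$ by the projection formula. The middle term becomes
$Lg^\ast Rg_\ast E$ by Lemma \ref{lem:Z} and (D2).

Finally, by the same base change and Lemma \ref{lem:crepant},
$R\pr_{1\ast}\Oscr_Z=\Oscr_Y\otimes_PR$ is the free $\Oscr_Y$-module with
basis $1,u_2$. Then $1,w$ is also a basis, so by \eqref{eq:ses}
$Rq_\ast\Oscr_W$ is free with basis $1$. The same holds for $q^+$, since
$w$ is symmetric in $u_1,u_2$.
\end{proof}

\subsection{Local flops}\label{sec:local}

\begin{propositions}\label{prop:local}
Assume that we are in the local case and let $E\in D^b(\coh(Y))$. Then
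$\Phi E$ and $\Psi E$ lie in $D^b(\coh(Y))$, and $\eta_E$ and $\epsilon_E$
are isomorphisms.
\end{propositions}
\begin{proof}
Let $\langle\Oscr_Y\rangle$ be the thick subcategory generated by
$\Oscr_Y$. Since $g$ is proper and $S$ is smooth and affine, $Rg_\ast E$ is
represented by a bounded complex of finitely generated projective
$P$-modules. Hence
\begin{equation}\label{eq:perfect}
Lg^\ast Rg_\ast E\in\langle\Oscr_Y\rangle ,
\end{equation}
and $\Phi E\in D^b(\coh(Y))$ by \eqref{eq:triangle}.

We claim that the map
\begin{equation}\label{eq:hom}
\Phi:\Hom(A,E)\to\Hom(\Phi A,\Phi E)
\end{equation}
is bijective for the following two kinds of objects $A\in D(Y)$.

\smallskip
(i) \emph{$A=\Oscr_Y[i]$ for some $i$.} Here \eqref{eq:hom} is the
composition
\[
\Hom(\Oscr_Y[i],E)\to\Hom(\Oscr_W[i],Lq^{+\ast}E)\to
\Hom(Rq_\ast\Oscr_W[i],Rq_\ast Lq^{+\ast}E).
\]
The first map is bijective because $Rq^+_\ast\Oscr_W=\Oscr_{Y^+}$, so that
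$Lq^{+\ast}$ is fully faithful. Under the identification
$Rq_\ast\Oscr_W=\Oscr_Y$, the second map is the adjunction isomorphism.

\smallskip
(ii) \emph{$Rf_\ast A=0$.} Then $Rg_\ast A=0$, so $\gamma_A:\Phi A\to A[1]$
is an isomorphism. By Lemma \ref{lem:crepant},
$\Hom(A,\Oscr_Y[i])\cong\Hom(Rf_\ast A,\Oscr_X[i])=0$ for all $i$. Hence
$\Hom(\Phi A,-)$ vanishes on $\langle\Oscr_Y\rangle$. By
\eqref{eq:triangle} and \eqref{eq:perfect}, composition with $\gamma_E$ is
therefore a bijection $\Hom(\Phi A,\Phi E)\to\Hom(\Phi A,E[1])$. For
$\alpha:A\to E$ naturality gives
$\gamma_E\circ\Phi(\alpha)=\alpha[1]\circ\gamma_A$. Since
$\alpha\mapsto\alpha[1]\circ\gamma_A$ is bijective, so is \eqref{eq:hom}.

\smallskip
Let $K\in D(Y)$ be the cone of $\eta_E:E\to\Psi\Phi E$. Adjunction
identifies \eqref{eq:hom} with $\Hom(A,\eta_E)$. Both kinds of objects are
stable under shifts, so $\Hom(A,K)=0$ for all $A$ as in (i) or (ii). As $X$
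is affine, (i) gives $Rf_\ast K=0$. We may then take $A=K$ in (ii), and we
find $K=0$. Thus $\eta_E$ is an isomorphism.

Let $\Escr$ be the thick subcategory of those $F\in D(Y)$ for which
$\Psi F\in D^b(\coh(Y))$ and $\epsilon_F$ is an isomorphism. Since $\eta_E$
is invertible and $\epsilon_{\Phi E}\circ\Phi(\eta_E)=\mathrm{id}$, we have
$\Phi E\in\Escr$. This holds for every $E\in D^b(\coh(Y))$, so in
particular $\Escr$ contains $\Phi\Oscr_Y=\Oscr_Y$. By \eqref{eq:perfect} it
then contains $Lg^\ast Rg_\ast E$. Two vertices of \eqref{eq:triangle} lie
in $\Escr$, and therefore so does the third vertex $E$.
\end{proof}

\subsection{Global flops}
We drop the assumption that we are in the local case, and prove the main
result.

\begin{theorems}\label{thm:main}
Let $X$ and $Y$ be normal Gorenstein $k$-varieties of dimension $n\ge3$,
and let $f:Y\to X$ be projective and birational. Suppose that every fiber
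of $f$ has dimension $\le1$, that $f$ contracts no divisor, and that $X$
has hypersurface singularities of multiplicity $\le2$. If $Y^+$ is the flop
of $Y$, then $\Phi$ and $\Psi$ restrict to inverse equivalences between
$D^b(\coh(Y^+))$ and $D^b(\coh(Y))$, and between ${}^0\Per(Y^+/X)$ and
${}^{-1}\Per(Y/X)$.
\end{theorems}
\begin{proof}
By Lemma \ref{lem:cover}, $X$ is covered by finitely many \'etale maps
$v:X'\to X$ over which we are in the local case. We mark the base changed
functors with a prime, and write $v^\ast$ for pullback along any base
change of $v$. By (D2) there is an isomorphism
$\theta:\Phi'v^\ast\to v^\ast\Phi$. The map
$\beta:v^\ast\Psi\to\Psi'v^\ast$ obtained from $\theta$ by adjunction is
the composite of the base change maps for $Rq^+_\ast$ and $q^!$. So by (D2)
and (D3) it is invertible on bounded complexes. By its construction, for
$E\in D(Y^+)$ and $F\in D(Y)$ we have
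\[
\beta_{\Phi E}\circ v^\ast\eta_E=\Psi'(\theta_E)\circ\eta'_{v^\ast E},
\qquad
v^\ast\epsilon_F\circ\theta_{\Psi F}=\epsilon'_{v^\ast F}\circ\Phi'(\beta_F).
\]
Boundedness and coherence of a complex, and invertibility of a map, can be
checked on our covering. Hence Proposition \ref{prop:local} shows that
$\Phi$ and $\Psi$ preserve bounded coherent complexes, and then that $\eta$
and $\epsilon$ are invertible on such complexes. This gives the first
equivalence.

The equality $Rq^+_\ast\Oscr_W=\Oscr_{Y^+}$ of Proposition
\ref{prop:triangle} also holds globally, by (D2). Since $fq=f^+q^+$, it
follows from (D1) that
\begin{equation}\label{eq:push}
Rf_\ast\Phi\cong Rf^+_\ast Rq^+_\ast Lq^{+\ast}\cong Rf^+_\ast .
\end{equation}
So for $E\in D^b(\coh(Y^+))$ we have $Rf^+_\ast E=0$ if and only if
$Rf_\ast\Phi E=0$. For such $E$ the triangle \eqref{eq:triangle} gives
$v^\ast\Phi E\cong v^\ast E[1]$ over each $X'$. Hence $E$ is a sheaf if and
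only if $\Phi E[-1]$ is a sheaf. Writing $\Cscr^+$ for the analogue of
$\Cscr$ on $Y^+$, we conclude that
\begin{equation}\label{eq:null}
\Phi(\Cscr^+)=\Cscr[1].
\end{equation}
By \eqref{eq:push} and \eqref{eq:null}, the equivalence $\Phi$ turns the
three conditions of Lemma \ref{lem:per} for $f^+$ and $p=0$ into the three
conditions for $f$ and $p=-1$.
\end{proof}

\end{document}
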